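\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A classification of Weierstrass-type representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine every relation between the principal curvatures of a surface in a Riemannian or Lorentzian space form whose general solution can be written in terms of holomorphic data, with any finite number of differentiations and integrations allowed. Besides the known linear Weingarten classes, there is one classical family in flat space and one further family in hyperbolic and de Sitter space, for which we construct a representation. There are no others.
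\end{abstract}
\maketitle

\section{Introduction}
Minimal surfaces in Euclidean 3-space can be written down in terms of holomorphic functions~\cite{W1866}. Bryant~\cite{B1987} found that the same is true of surfaces of constant mean curvature (CMC) one in hyperbolic 3-space, and formulae of this kind are now available for
\begin{itemize}
\item maximal surfaces in Minkowski 3-space~\cite{K1983},
\item CMC-1 surfaces in de Sitter 3-space~\cite{AA1998},
\item flat surfaces and, more generally, linear Weingarten surfaces of Bryant type in hyperbolic 3-space~\cite{GMM2000,GMM2004},
\item linear Weingarten surfaces of Bianchi type in de Sitter 3-space~\cite{AE2007}.
\end{itemize}
Pember~\cite{P2020} derived all of these from one construction in $\R^{3,1}$, the dual transformation of $\Omega$-surfaces applied to a prescribed Gauss map. This raises the converse question. Which curvature relations have a Weierstrass-type representation at all, and why are the known examples confined to hyperplanes and quadrics of $\R^{3,1}$?

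Partial answers come from the theory of integrable equations. Among the CMC equations in a space form of curvature $c$, the case $H^{2}+c=0$ was singled out in~\cite{B1987}; its Darboux integrability is studied in~\cite{FI2026}. For linear Weingarten surfaces the Gauss equation is semilinear, and the special role of the Liouville equation among such equations is classical, see~\cite{ZS2001}. For general Weingarten surfaces in Euclidean space, Baran and Marvan~\cite{BM2010} classified the relations possessing an $\mathfrak{sl}(2)$-valued zero curvature representation, which is a different property. Their list contains a class of Weingarten that was integrated explicitly by Darboux~\cite[\S746]{D1894}.

Here we answer the question for all Weingarten relations, that is, for all second order equations for spacelike surfaces that are invariant under the isometries of a space form. We allow the holomorphic data to be differentiated, integrated and fed into nonlinear ordinary differential equations any finite number of times, and we assume no symmetry of the resulting formula. The outcome, Theorem~\ref{thm:main}, is a list of three families:
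\begin{itemize}
\item the linear Weingarten classes above, together with their parallel surfaces;
\item the elliptic form $r_{2}-r_{1}=\sinh(r_{1}+r_{2})$ of Weingarten's class in Euclidean and Minkowski space, up to scaling and parallel surfaces, where $r_{1},r_{2}$ are the radii of curvature;
\item a family of nonlinear relations in hyperbolic and de Sitter space, which depends on one essential parameter.
\end{itemize}
We have not found the third family in the literature, and we construct its representation. It follows from the list that no Weingarten class in the 3-sphere or in anti-de Sitter space has a Weierstrass-type representation. It also follows that the construction of~\cite{P2020} already gives every class with a representation in which a Gauss map is holomorphic.

The difficulty is that there is no a priori bound on the order of a representation. We show that a representation forces the Laplace sequence of the Jacobi operator to terminate, which is the classical test for Darboux integrability~\cite{AK1997,JA1997,ZS2001}. Instead of computing this sequence, we restrict it to rotational surfaces. This continues the curvature relation meromorphically to the complex plane, where it is determined by its zeros and poles.

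\section{Weingarten classes}
\label{sec:classes}

Let $\mathcal{Q}$ be a 3-dimensional space form of curvature $c\in\{0,\pm1\}$, either Riemannian ($\eps=1$) or Lorentzian ($\eps=-1$). Surfaces $x:\Sigma\to\mathcal{Q}$ are spacelike, with unit normal $n$ satisfying $(n,n)=\eps$, and $dn=-k_{i}\,dx$ in the principal directions. A \textit{Weingarten class} $\W$ consists of the surfaces for which $(k_{1},k_{2})$ lies on a given regular real analytic arc $W(k_{1},k_{2})=0$, $dW\neq0$, that misses the diagonal. The class is \textit{elliptic} if $W_{k_{1}}W_{k_{2}}>0$. Our considerations are local, and we shorten the arc when convenient.

The $l$-jets of pointed, unparametrised surfaces in $\W$ form an analytic manifold $\W^{l}$ of dimension $2l+3$. By the Cauchy--Kovalevskaya theorem, each of its points is the jet of an analytic surface in $\W$. Its finitely many components are permuted transitively by isometries.

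\begin{definition}
\label{def:rep}
A \textit{Weierstrass-type representation} of $\W$ consists of a complex manifold $Y$, a real analytic map $\pi:Y\to\mathcal{Q}$ and a holomorphic differential equation
\[ \frac{dF}{dz}=Z(F,h) \]
for curves $F$ in $Y$, in which $h$ is a finite collection of arbitrary holomorphic functions of $z$. We require that, as the jet of $(F,h)$ at $z=0$ of some fixed order ranges over an open set,
\begin{itemize}
\item $x=\pi\circ F$ is the germ of a surface in $\W$, and
\item for every $l$, the $l$-jets of these surfaces fill a subset of positive measure in $\W^{l}$.
\end{itemize}
\end{definition}

The second condition is a weak way of asking for the general solution. The variable $z$, finitely many derivatives of $h$ and finitely many iterated integrals can all be included among the coordinates of $Y$. Thus the definition covers the formulae listed in the introduction\footnote{It excludes formulae that take a harmonic map as input or that require a loop group factorisation. Representations of this finite-dimensional shape are the elliptic counterpart of the superposition formulae of~\cite{AFV2009}.}.

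Under a variation with normal part $\varphi n$, the shape operator $S$ changes by $\eps\nabla^{2}\varphi+(S^{2}+\eps c)\varphi$. Hence a variation through surfaces of $\W$ satisfies the \textit{Jacobi equation}
\begin{equation}
\label{eqn:jacobi}
L\varphi:=\sum_{i=1}^{2}W_{k_{i}}\left(\varphi_{;ii}+(c+\eps k_{i}^{2})\varphi\right)=0,
\end{equation}
where the Hessian is taken in an orthonormal principal frame.

Suppose now that $\W$ is elliptic. Parametrise the arc by $\sigma$, and define positive functions $A,B$ of $\sigma$, up to constant factors, by $A'/A=k_{1}'/(k_{2}-k_{1})$ and $B'/B=k_{2}'/(k_{1}-k_{2})$. Since $k_{1}'k_{2}'<0$, we may choose $\sigma$ so that $A'=m^{2}B$ and $B'=m^{-2}A$ for a positive function $m$. The vectors $\va:=(A,k_{1}A)$ and $\vb:=(B,k_{2}B)$ form a basis of $\R^{2}$ and satisfy
\begin{equation}
\label{eqn:ab}
\va'=m^{2}\vb,\qquad \vb'=m^{-2}\va.
\end{equation}
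Equip $\R^{2}$ with the form $\langle\cdot,\cdot\rangle=\operatorname{diag}(c,\eps)$ and set
\[ \gamma:=\langle\va,\vb\rangle,\qquad \Gamma:=\tfrac12\langle\vb,\vb\rangle,\qquad \tilde\Gamma:=\tfrac12\langle\va,\va\rangle, \]
so that $\gamma=m^{2}\Gamma'=m^{-2}\tilde\Gamma'$. Exchanging $k_{1}$ and $k_{2}$ replaces $(m,\gamma,\Gamma)$ by $(1/m,\gamma,\tilde\Gamma)$. Rescaling $A$ and $B$ multiplies $m$ and $\gamma$ by arbitrary positive constants.

By the Codazzi equations, a surface in $\W$ has curvature line coordinates $(u,v)$ in which its metric is $A^{2}du^{2}+B^{2}dv^{2}$. The Gauss equation then reads
\begin{equation}
\label{eqn:gauss}
(m^{-2}\sigma_{u})_{u}+(m^{2}\sigma_{v})_{v}+\gamma(\sigma)=0,
\end{equation}
and by Bonnet's theorem every solution gives a surface in $\W$. These facts use only~\eqref{eqn:ab}, and they remain true if $A$ or $B$ is negative. In~\eqref{eqn:jacobi} the coefficients $W_{k_{i}}$ are proportional to $m^{-2}A^{2}$ and $m^{2}B^{2}$. The first order terms then cancel, and up to a factor
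\begin{equation}
\label{eqn:L}
L=m^{-2}\partial_{u}^{2}+m^{2}\partial_{v}^{2}+\gamma'(\sigma).
\end{equation}
The symbol of $L$ defines the metric $g:=m^{2}du^{2}+m^{-2}dv^{2}$. For its complex structure
\begin{equation}
\label{eqn:theta}
\vartheta:=m\,du+im^{-1}dv
\end{equation}
has type $(1,0)$, and the connection form of the principal frame $e_{1},e_{2}$ is
\begin{equation}
\label{eqn:conn}
(de_{1},e_{2})=-m^{2}\sigma_{v}\,du+m^{-2}\sigma_{u}\,dv=*d\sigma.
\end{equation}

\begin{remark}
\label{rem:linear}
Suppose that a non-zero symmetric bilinear form $\mathfrak{b}$ satisfies $\mathfrak{b}(\va,\vb)\equiv0$, that is, $\W$ is linear Weingarten. By~\eqref{eqn:ab}, $\mathfrak{b}(\va,\va)$ and $\mathfrak{b}(\vb,\vb)$ are then constants, not both zero, and $\mathfrak{b}(\va,\va)+m^{4}\mathfrak{b}(\vb,\vb)=0$. Hence $m$ is constant.
\end{remark}

\section{Laplace invariants}
\label{sec:laplace}

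We first recall the method of Laplace~\cite[Livre IV]{D1889}. In a conformal coordinate $z$ for its symbol, an analytic elliptic operator is a multiple of $\partial\bar\partial+\mathsf{a}\partial+\mathsf{b}\bar\partial+\mathsf{c}$. Its \textit{Laplace sequence} is
\[ I_{-1}=\bar\partial\mathsf{b}+\mathsf{a}\mathsf{b}-\mathsf{c},\quad I_{0}=\partial\mathsf{a}+\mathsf{a}\mathsf{b}-\mathsf{c},\quad I_{j+1}=2I_{j}-I_{j-1}-\partial\bar\partial\log I_{j}. \]
It \textit{terminates within $N$ steps} if $I_{j}\equiv0$ for some $0\le j\le N$. The forms $I_{j}|dz|^{2}$ do not depend on $z$, and they are unchanged when the unknown is multiplied by a function. For a real operator, reversing the orientation conjugates them.

An \textit{Euler solution} of order at most $N$ is an expression $\sum_{j=0}^{N}a_{j}X^{(j)}(z)$, with coefficients not all zero, that solves the equation on some open set for every holomorphic function $X$. One exists if and only if the Laplace sequence terminates within $N$ steps. Indeed, the equation may be written as
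\[ \varphi_{1}=(\bar\partial+\mathsf{a})\varphi,\qquad (\partial+\mathsf{b})\varphi_{1}=I_{0}\varphi. \]
If $I_{0}\equiv0$, then $a_{0}X$ is a solution whenever $(\bar\partial+\mathsf{a})a_{0}=0$. Otherwise $\varphi_{1}$ solves an equation of the same kind, whose Laplace sequence is shifted by one. The map $\varphi\mapsto\varphi_{1}$ then lowers the order of an Euler solution, and it is inverted by a first order operator. This also shows that the $a_{j}$ may be taken to be functions of $\re z$ when $\mathsf{a},\mathsf{b},\mathsf{c}$ are.

For the operator~\eqref{eqn:L}, write $L=\Delta_{g}+2\xi+\gamma'$ with $\xi$ a vector field, and put $I_{j}|dz|^{2}=J_{j}\,g$. Then $J_{0}$ and $J_{-1}$ equal $\frac14(\operatorname{div}\xi\pm i\operatorname{curl}\xi+|\xi|^{2}-\gamma')$, and
\[ J_{j+1}=2J_{j}-J_{j-1}-\tfrac14\Delta_{g}\log J_{j}+\tfrac12K_{g}. \]
Thus $J_{j}$ is a universal function of the $(2j+4)$-jet of the surface, and it is analytic wherever $J_{0},\dots,J_{j-1}$ are non-zero. If one of the universal functions $J_{0},\dots,J_{N}$ vanishes identically, then the sequence of \textit{every} analytic surface in $\W$ terminates within $N$ steps. On a special surface it can only terminate earlier.

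\medskip
Suppose now that a class $\W$, not assumed to be elliptic, has a Weierstrass-type representation. Put $d:=\dim_{\C}Y$, $N:=d-1$ and $l:=2d+2$. The $l$-jet of $x$ at $z=0$ is an analytic function of $F(0)$ and finitely many Taylor coefficients of $h$. By Sard's theorem this map to $\W^{l}$ is a submersion on a non-empty open set. Fix data in that set.

A variation of the data satisfies a linear equation $\frac{d}{dz}\delta F=Z_{F}\,\delta F+Z_{h}\,\delta h$. The normal part of the resulting variation of $x$ is $\re(\Lambda\,\delta F)$ for an analytic complex covector $\Lambda$. Since $i\,\delta F$ is also a variation, $\Lambda\,\delta F$ itself solves~\eqref{eqn:jacobi}. By variation of constants,
\[ \Lambda\,\delta F=\sum_{i=1}^{d}\phi_{i}\left(C_{i}+\int_{0}^{z}\sum_{j}b_{ij}\,\delta h_{j}\,dz\right), \]
where the $\phi_{i}$ are analytic, the $b_{ij}$ are holomorphic and the $C_{i}$ are arbitrary constants. If this did not depend on $\delta h$, the normal variations would span at most $2d$ real dimensions. Tangential variations only move the base point along the surface. The rank of our submersion would therefore be at most $2d+2<\dim\W^{l}$, which is impossible.

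So some component of $\delta h$, which we call $f$, contributes. Collecting terms, we obtain linearly independent holomorphic functions $b_{1},\dots,b_{t}$ with $t\le d$, and solutions $\tilde\phi_{1},\dots,\tilde\phi_{t}$ of~\eqref{eqn:jacobi}, not all zero, such that
\[ L\Big(\sum_{i}\tilde\phi_{i}\int b_{i}f\,dz\Big)=0 \]
for all local holomorphic $f$ and all choices of primitives. Near a point where the Wronskian of the $b_{i}$ is non-zero, let $D$ be the monic operator of order $t$ that annihilates them. Take $f=D^{\dagger}X$, where $D^{\dagger}$ is the formal adjoint. Lagrange's identity gives
\[ \int b_{i}\,D^{\dagger}X\,dz=\sum_{j<t}\beta_{ij}X^{(j)}, \]
where $(\beta_{ij})$ is the product of the Wronskian matrix and an invertible triangular matrix. Hence $L$ annihilates a non-zero expression $\sum_{j\le N}a_{j}X^{(j)}$ for every $X$.

The coefficient of the highest derivative of $X$ in this identity shows that the symbol of $L$ vanishes on $dz$. This forces $W_{k_{1}}W_{k_{2}}>0$, and it makes $z$ a conformal coordinate for $g$. We have therefore found an Euler solution, and the Laplace sequence of $x$ terminates within $N$ steps. The jets of the surfaces to which this applies fill an open subset of $\W^{l}$. If none of the universal functions $J_{0},\dots,J_{N}$ vanished identically, they would all be non-zero at some jet in this subset. This proves the following.

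\begin{theorem}
\label{thm:terminate}
A Weingarten class with a Weierstrass-type representation is elliptic, after shortening its arc. Moreover, there is an $N$ such that the Laplace sequence of the Jacobi operator of every analytic surface in the class terminates within $N$ steps.
\end{theorem}

\section{Rotational surfaces}
\label{sec:rot}

Throughout this section $\W$ is a class satisfying the conclusion of Theorem~\ref{thm:terminate}. Our aim is to determine $m$ and $\gamma$.

Consider the solutions of~\eqref{eqn:gauss} that depend only on $u$\footnote{The corresponding surfaces are invariant under a 1-parameter group of isometries. We call them rotational whatever the type of this group.}. In terms of a variable $s$ with $ds=m^{2}du$, they satisfy $\sigma_{ss}=-\Gamma'$, and so
\begin{equation}
\label{eqn:newton}
\sigma_{s}^{2}=2(E-\Gamma(\sigma))
\end{equation}
for a constant $E$. With $\psi:=m\varphi$, the Jacobi equation becomes $\psi_{ss}+\psi_{vv}=U\psi$, where
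\begin{equation}
\label{eqn:U}
U=2(E-\Gamma)\frac{m''}{m}-3\Gamma'\frac{m'}{m}-\Gamma''.
\end{equation}
Differentiating twice, one checks that
\begin{equation}
\label{eqn:psi0}
\psi_{0}:=m\sigma_{s}\quad\text{satisfies}\quad (\psi_{0})_{ss}=U\psi_{0}.
\end{equation}

\subsection{Terminating potentials}
Call a holomorphic germ $U(s)$ \textit{terminating} if the sequence
\begin{equation}
\label{eqn:chain}
I_{-1}=I_{0}=U,\qquad I_{j+1}=2I_{j}-I_{j-1}-(\log I_{j})_{ss}
\end{equation}
reaches zero within $N$ steps. Up to a factor 4, this is the Laplace sequence of $\partial_{s}^{2}+\partial_{v}^{2}-U$. The property is preserved by the substitutions $U\mapsto a^{2}U(as+b)$. It is also preserved by locally uniform limits: if $I_{0},\dots,I_{N}$ are non-zero at a point for the limit, the same holds for nearby potentials.

Such potentials are Darboux transforms of the zero potential (compare~\cite{C1955,AM1978}), as we now recall. Take an Euler solution whose coefficients depend only on $s$, and put $X=e^{k(s+iv)}$. Since $k$ is arbitrary, we obtain a non-zero operator $K=\sum_{j\le t}a_{j}(s)\partial_{s}^{j}$ with
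\[ (\partial_{s}^{2}-U)K=K\partial_{s}^{2}. \]
Comparing coefficients, we may take $a_{t}=1$, and then $U=2a_{t-1}'$. The kernel of $K$ is finite-dimensional and invariant under $\partial_{s}^{2}$. It therefore consists of exponential polynomials $\sum P_{j}(s)e^{\mu_{j}s}$. If $\tau$ is the Wronskian of a basis, then $U=-2(\log\tau)_{ss}$, and the coefficients of $K$ are exponential polynomials divided by $\tau$. Along a ray on which one exponential in $\tau$ dominates, $U$ tends to zero.

Finally, let $\psi_{ss}=(U+\lambda)\psi$ and solve $Kf=\psi$ locally. Then $f_{ss}-\lambda f$ lies in the kernel of $K$, so $f$ is an exponential polynomial. We record these facts.

\begin{lemma}
\label{lem:potential}
Let $U$ be terminating.
\begin{enumerate}
\item For every $\lambda\in\C$, each local solution of $\psi_{ss}=(U+\lambda)\psi$ is a quotient of exponential polynomials. In particular, it extends to a meromorphic function on $\C$ of order at most one.
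\item $U$ is meromorphic on $\C$ and tends to zero along all but finitely many rays from the origin. In particular, if $U$ is constant or doubly periodic then $U\equiv0$.
\end{enumerate}
\end{lemma}

\subsection{Analytic continuation}
Let $m\not\equiv0$ and $\Gamma$ be meromorphic on a connected domain. Call the pair $(m,\Gamma)$ \textit{terminating} if, for every $E\in\C$, the potentials defined by~\eqref{eqn:newton} and~\eqref{eqn:U} near points where $m\ne0,\infty$ and $\Gamma\neq E,\infty$ are terminating.

On functions of $\sigma$ we have $\partial_{s}^{2}=2(E-\Gamma)\partial_{\sigma}^{2}-\Gamma'\partial_{\sigma}$. So the terms of~\eqref{eqn:chain} are meromorphic functions of $(\sigma,E)$. As in Section~\ref{sec:laplace}, the pair is terminating precisely when one of $I_{0},\dots,I_{N}$ vanishes identically, and this can be tested on an open set of real $(\sigma,E)$. Hence the pair $(m,\Gamma)$ of our class is terminating, and so is every meromorphic continuation of it. The solutions of~\eqref{eqn:gauss} that depend only on $v$ give the same conclusion for $(1/m,\tilde\Gamma)$.

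The terminating property of a pair is preserved by affine changes of $\sigma$ and of $\Gamma$, by rescaling $m$, and by locally uniform limits. Scaling $\Gamma$ down to zero shows that $(m,0)$ is terminating. In other words,
\[ V:=m''/m \]
is a terminating potential in the variable $\sigma$. Now $m''=Vm$, while~\eqref{eqn:ab} gives $(m\vb)''=(V+1)m\vb$. By Lemma~\ref{lem:potential}, the functions $m$, $\va$, $\vb$, $\gamma$, $\Gamma$ and $\tilde\Gamma$ therefore extend to meromorphic functions on $\C$ of order at most one.

\subsection{Zeros and poles}
Assume that $\gamma\not\equiv0$, so that $\Gamma$ and $\tilde\Gamma$ are non-constant. Fix a point of $\C$, which we translate to the origin. Let $p$ be the order of $m$ there. Let $q\neq0$ be the order of $\Gamma$ if $\Gamma$ has a pole there, and the order of $\Gamma-\Gamma(0)$ otherwise.

Magnifying about the origin and passing to the limit, we find that $(\sigma^{p},\sigma^{q})$ is a terminating pair. Its potentials are
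\[ U=2Ep(p-1)\sigma^{-2}-(p+q-1)(2p+q)\sigma^{q-2}. \]
Take $E=0$. If $q=2$, then $U=-2(p+1)^{2}$ is constant and must vanish. If $q\neq2$, then $\sigma$ is a multiple of $s^{2/(2-q)}$. The solution~\eqref{eqn:psi0} is then a multiple of $s^{(2p+q)/(2-q)}$, and it must be meromorphic. Thus
\begin{equation}
\label{eqn:pq}
(p,q)=(-1,2),\qquad\text{or}\qquad q\neq2\ \text{ and }\ \frac{2p+q}{2-q}\in\mathbb{Z}.
\end{equation}

Suppose first that $p=0$. Then $\va$ and $\vb$ are holomorphic by~\eqref{eqn:ab}, so $q\geq1$, and~\eqref{eqn:pq} leaves $q\in\{1,3,4\}$. If $q$ is $3$ or $4$, take $E=1$ in the limit pair. Then $\sigma(s)$ is an elliptic function, and so is $U=-q(q-1)\sigma^{q-2}$, contrary to Lemma~\ref{lem:potential}. Hence $q=1$, and $\gamma$ is finite and non-zero at the origin.

Suppose next that $p\geq1$. The components of $\vb$ solve $(m^{2}b')'=m^{2}b$. This equation has a basis of solutions
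\[ b_{1}=1+\frac{\sigma^{2}}{2(2p+1)}+\cdots,\qquad b_{2}=\sigma^{1-2p}+\cdots. \]
Since $\Gamma$ is a non-zero quadratic form in $b_{1},b_{2}$, the order $q$ is $2-4p$, $1-2p$ or $2$. The last value is excluded by~\eqref{eqn:pq}. For the other two, the fraction in~\eqref{eqn:pq} equals $(1-p)/2p$ and $1/(2p+1)$ respectively. Hence $p=1$ and $q=-2$, and $\gamma=m^{2}\Gamma'$ has a simple pole.

Such a point is also a centre of symmetry. To see this, return to the pair $(m,\Gamma)$ itself and fix $E$. The function $\sqrt{2(E-\Gamma)}$ has a simple pole at the origin. So $s=\int_{0}^{\sigma}d\sigma/\sqrt{2(E-\Gamma)}$ has a double zero, and $\psi_{0}=m\sqrt{2(E-\Gamma)}$ is holomorphic and non-zero there. By Lemma~\ref{lem:potential}, $\psi_{0}$ is a single-valued meromorphic function of $s$. Therefore
\[ M:=\int_{0}^{\sigma}m\,d\sigma=\int_{0}^{s}\psi_{0}\,ds \]
is a local coordinate on the $s$-plane, and $\psi_{0}^{2}=2m^{2}(E-\Gamma)$ is a holomorphic function of $M$.

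As a function of $\sigma$, $M$ has a double zero. It is thus invariant under a non-trivial local involution $\iota$ fixing the origin, and $\iota$ does not depend on $E$. Using two values of $E$, we see that $m^{2}$ and $\Gamma$ are both invariant under $\iota$. Differentiating $M\circ\iota=M$ gives $(m\circ\iota)\,\iota'=m$. Hence $(\iota')^{2}=1$ and $\iota(\sigma)=-\sigma$. It follows that $m$ is odd, $\Gamma$ is even and $\gamma$ is odd.

The poles of $m$ are the zeros of $1/m$, and the same argument applies to them through the pair $(1/m,\tilde\Gamma)$. Altogether we have shown:

\begin{lemma}
\label{lem:local}
Suppose that $\gamma\not\equiv0$, and let $\mathcal{S}\subset\C$ be the set of zeros and poles of $m$. These zeros and poles are simple. The function $\gamma$ has no zeros, its poles are simple, and they are exactly the points of $\mathcal{S}$. Both $m$ and $\gamma$ are odd about every point of $\mathcal{S}$.
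\end{lemma}

\subsection{The two possibilities}
If $\gamma\equiv0$, then $m$ is constant by Remark~\ref{rem:linear}. Otherwise we use Lemma~\ref{lem:local}, together with the fact that a meromorphic function of order at most one without zeros or poles has the form $e^{a\sigma+b}$.

If $\mathcal{S}$ is empty, then $m=e^{a\sigma+b}$ and $V=a^{2}$, so $a=0$ by Lemma~\ref{lem:potential}. Now~\eqref{eqn:ab} gives $\gamma''=4\gamma$. Since $\gamma$ has no zeros, it is a multiple of $e^{2\sigma}$ or of $e^{-2\sigma}$.

If $\mathcal{S}$ is not empty, translate so that $0\in\mathcal{S}$. When $\mathcal{S}=\{0\}$, oddness shows that $m$ is a multiple of $\sigma^{\pm1}$ and that $\gamma$ is a multiple of $1/\sigma$.

When $\mathcal{S}$ has further points, $2\sigma_{1}$ is a period of $m$ for each $\sigma_{1}\in\mathcal{S}$. If $\mathcal{S}$ were not contained in a line, $V$ would be doubly periodic and hence zero. Then $m$ would be affine, which is absurd. So $\mathcal{S}$ is a discrete subset of a line, invariant under reflection in each of its points, and we may write $\mathcal{S}=\frac{i\pi}{2\kappa}\mathbb{Z}$ with $\kappa\in\C\setminus\{0\}$. By periodicity and oddness,
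\[ m=C_{1}(\sinh\kappa\sigma)^{j_{1}}(\cosh\kappa\sigma)^{j_{2}},\qquad \gamma=\frac{C_{2}}{\sinh2\kappa\sigma},\qquad j_{1},j_{2}\in\{\pm1\}. \]
Then $V\to(j_{1}+j_{2})^{2}\kappa^{2}$ along an open set of rays, so $j_{1}+j_{2}=0$ by Lemma~\ref{lem:potential}.

Whenever $\mathcal{S}$ is non-empty, therefore, $m'$ is an affine function of $m^{2}$ and $\gamma$ is a multiple of $m'/m$. The constants involved are real, because $m$ and $\gamma$ are real on the original interval. The result of this section is thus:

\begin{theorem}
\label{thm:two}
If a Weingarten class has a Weierstrass-type representation, then one of the following holds, with real constants $C,\alpha,\beta$:
\begin{enumerate}
\item[(a)] $m$ is constant and $\gamma=Ce^{\pm2\sigma}$;
\item[(b)] $m$ is non-constant, $m'=\alpha-\beta m^{2}$, and $\gamma=Cm'/m$ with $C\neq0$.
\end{enumerate}
\end{theorem}

\section{The representations}

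It remains to translate Theorem~\ref{thm:two} into curvature relations, and to give a representation for each of them.

\subsection{Linear Weingarten surfaces}
\label{subsec:linear}
In case (a) we may take $m=1$. Then $\va=e^{\sigma}\mathbf{p}+e^{-\sigma}\mathbf{q}$ and $\vb=e^{\sigma}\mathbf{p}-e^{-\sigma}\mathbf{q}$ for a basis $\mathbf{p},\mathbf{q}$ of $\R^{2}$, and
\[ \gamma=e^{2\sigma}\langle\mathbf{p},\mathbf{p}\rangle-e^{-2\sigma}\langle\mathbf{q},\mathbf{q}\rangle. \]
So one of $\mathbf{p},\mathbf{q}$ is null, that is, a multiple of $(1,k_{0})$ with $k_{0}^{2}=-\eps c$. In particular $\eps c\le0$. Substituting, we find that
\begin{equation}
\label{eqn:type1}
\frac{1}{k_{1}-k_{0}}+\frac{1}{k_{2}-k_{0}}=\mathrm{const},\qquad k_{0}^{2}=-\eps c.
\end{equation}

For $c=0$ these are the surfaces parallel to minimal or maximal surfaces. For $c=-\eps$ we may take $k_{0}=1$ by reversing $n$, and~\eqref{eqn:type1} becomes
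\[ (\mu+1)k_{1}k_{2}-\mu(k_{1}+k_{2})+\mu-1=0,\qquad \mu\in\R. \]
This defines the surfaces of Bryant type in $\mathbb{H}^{3}$ and of Bianchi type in $\mathbb{S}^{2,1}$. All of these surfaces are locally given by the formulae of~\cite{W1866,K1983,GMM2004,AE2007}, see~\cite[Sections 4.1 and 4.4]{P2020}. Each formula expresses $x$ as a real analytic function of a holomorphic function and of a holomorphic curve in $\C^{3}$ or $SL(2,\C)$. The curve solves an equation whose coefficients are built from that function and an arbitrary holomorphic 1-form. Hence they are representations in the sense of Definition~\ref{def:rep}.

\subsection{The nonlinear relations}
In case (b) one checks that
\begin{equation}
\label{eqn:apm}
a_{\pm}:=e^{\pm\sigma}(\pm m-\alpha),\qquad b_{\pm}:=e^{\pm\sigma}(m^{-1}\mp\beta)
\end{equation}
satisfy $a_{\pm}'=m^{2}b_{\pm}$ and $b_{\pm}'=m^{-2}a_{\pm}$. So there are linear forms $\ell_{\pm}$ on $\R^{2}$ with $\ell_{\pm}(\va)=a_{\pm}$ and $\ell_{\pm}(\vb)=b_{\pm}$. Moreover,
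\[ a_{+}b_{-}+a_{-}b_{+}=-2m'/m,\qquad a_{+}b_{-}-a_{-}b_{+}=2(1-\alpha\beta). \]
By Remark~\ref{rem:linear}, a symmetric bilinear form is determined by its value on $(\va,\vb)$. The first identity therefore shows that, as quadratic forms,
\begin{equation}
\label{eqn:form}
\langle\cdot,\cdot\rangle=-C\,\ell_{+}\ell_{-}.
\end{equation}
By the second identity, $c=0$ if $\alpha\beta=1$, and $c=-\eps$ if $\alpha\beta\neq1$.

Suppose that $\alpha\beta=1$. After rescaling $m$, translating $\sigma$ and, if necessary, exchanging $k_{1}$ and $k_{2}$, we have $m^{2}=\tanh^{2}\sigma$, and we take $m=\tanh\sigma$. By~\eqref{eqn:form} we may normalise
\begin{equation}
\label{eqn:flatnorm}
(k_{1}A,k_{2}B)=\left(-\frac{1}{\cosh\sigma},\frac{1}{\sinh\sigma}\right).
\end{equation}
A second solution of~\eqref{eqn:ab} is $(\sinh\sigma-\sigma/\cosh\sigma,\ \cosh\sigma+\sigma/\sinh\sigma)$. The pair $(A,B)$ is $\rho$ times this solution plus $r_{0}$ times~\eqref{eqn:flatnorm}, for constants $\rho\neq0$ and $r_{0}$. Thus the radii $r_{i}=1/k_{i}$ are $r_{1,2}=r_{0}+\rho(\sigma\mp\sinh\sigma\cosh\sigma)$, that is,
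\begin{equation}
\label{eqn:type2}
r_{2}-r_{1}=\rho\sinh\frac{r_{1}+r_{2}-2r_{0}}{\rho}.
\end{equation}

Suppose that $\alpha\beta\neq1$. Exchanging $k_{1}$ and $k_{2}$ changes the sign of $C$, so we may normalise $C=4$. In the coordinates $(\xi_{0},\xi_{1})$ of $\R^{2}$, equation~\eqref{eqn:form} reads $(\xi_{0}-\xi_{1})(\xi_{0}+\xi_{1})=4\eps\ell_{+}\ell_{-}$. After reversing $n$ if necessary, translating $\sigma$ and allowing a common change of sign of $A$ and $B$, we have $\xi_{0}-\xi_{1}=2\ell_{+}$ and $\xi_{0}+\xi_{1}=2\eps\ell_{-}$. Hence
\begin{equation}
\label{eqn:AB}
A=a_{+}+\eps a_{-},\quad B=b_{+}+\eps b_{-},\quad k_{1}A=\eps a_{-}-a_{+},\quad k_{2}B=\eps b_{-}-b_{+},
\end{equation}
and the relation is given parametrically by
\begin{equation}
\label{eqn:type3}
\frac{1-k_{1}}{1+k_{1}}=\eps e^{2\sigma}\frac{\alpha-m}{\alpha+m},\qquad
\frac{1-k_{2}}{1+k_{2}}=\eps e^{2\sigma}\frac{1-\beta m}{1+\beta m}.
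\end{equation}
Conversely, let $m$ be any positive non-constant solution of $m'=\alpha-\beta m^{2}$ with $\alpha\beta\ne1$. On an interval where $AB\neq0$, equation~\eqref{eqn:AB} defines an elliptic class in the space form with $c=-\eps$, and this class has $\gamma=4m'/m$.

\subsection{Euclidean and Minkowski space}
\label{subsec:flat}
The representation of~\eqref{eqn:type2} is a complex conjugate form of Darboux's construction from two curves of opposite constant torsion~\cite{D1894}, see also~\cite{BM2010}. Extend the metric of $\R^{3}$ or $\R^{2,1}$ bilinearly to $\C^{3}$, and define the cross product by $(a\times b,\cdot)=\det(a,b,\cdot)$.

Let $f$ be a holomorphic curve in $\C^{3}$ with $(f,f)=-1$ and $(\re f,\re f)>0$. We may write
\[ f=\sinh\sigma\,e_{1}-i\cosh\sigma\,e_{2} \]
with $e_{1},e_{2}$ real, orthonormal and spacelike. Complete them to a positive frame by a unit vector $n$, and set $\hat f:=\cosh\sigma\,e_{1}-i\sinh\sigma\,e_{2}$. Then
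\begin{equation}
\label{eqn:df}
df=\eta\hat f-\eps\vartheta n,\qquad\text{where}\quad\eta:=d\sigma+i(de_{1},e_{2}),\quad \vartheta:=(f,dn).
\end{equation}
Since $f\times\hat f=i\eps n$ and $f\times n=-i\hat f$, we have $f\times df=i\eps(\eta n+\vartheta\hat f)$. Define
\begin{equation}
\label{eqn:rep2}
x:=\rho\left(\eps\im\int f\times df-\sigma n\right)-r_{0}n.
\end{equation}
With $m=\tanh\sigma$, $\theta_{1}:=m^{-1}\re\vartheta$ and $\theta_{2}:=m\im\vartheta$, we obtain
\begin{align*}
dn&=\frac{\theta_{1}}{\cosh\sigma}e_{1}-\frac{\theta_{2}}{\sinh\sigma}e_{2},\\
dx&=\rho\left(\sinh\sigma\,\theta_{1}e_{1}+\cosh\sigma\,\theta_{2}e_{2}\right)-(\rho\sigma+r_{0})\,dn.
\end{align*}
The form $\vartheta$ has type $(1,0)$, so $\theta_{1}$ and $\theta_{2}$ are independent where $\vartheta\neq0$. Wherever $x$ immerses, it therefore has normal $n$ and radii $r_{0}+\rho(\sigma\mp\sinh\sigma\cosh\sigma)$. So it satisfies~\eqref{eqn:type2}.

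Conversely, given a surface satisfying~\eqref{eqn:type2}, define $f$ from $\sigma$ and the principal frame. By~\eqref{eqn:conn} and~\eqref{eqn:flatnorm}, equation~\eqref{eqn:df} holds with $\eta=d\sigma+i{*d\sigma}$ and with $\vartheta$ as in~\eqref{eqn:theta}. Both forms have type $(1,0)$, so $f$ is holomorphic. Then~\eqref{eqn:rep2} reproduces $dx$. Thus~\eqref{eqn:rep2} is a representation in the sense of Definition~\ref{def:rep}, with $F=(f,\int f\times df)$.

\subsection{Hyperbolic and de Sitter space}
\label{subsec:quadrics}
We now construct a representation of~\eqref{eqn:type3}. Identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices, with quadratic form $-\det$. Choose positive functions $p,q$ of $\sigma$ with $m=p/q$, $p'=\alpha q$ and $q'=\beta p$. Then $\alpha q^{2}-\beta p^{2}=q^{2}m'$ is a non-zero constant.

The data are two holomorphic 1-forms $\omega_{1},\omega_{2}$. They determine $\Psi:\Sigma\to SL(2,\C)$ by
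\begin{equation}
\label{eqn:Psi}
\Psi^{-1}d\Psi=-\begin{pmatrix}0&\omega_{1}\\ \omega_{2}&0\end{pmatrix},
\end{equation}
and $y=(y_{1},y_{2},y_{3}):\Sigma\to\R\times\R\times\C$ by
\begin{equation}
\label{eqn:y}
dy_{1}=2\alpha\re(\omega_{1}\bar y_{3}),\quad dy_{2}=2\alpha\re(\omega_{2}y_{3}),\quad dy_{3}=\beta(\omega_{1}y_{2}+\bar\omega_{2}y_{1}).
\end{equation}
On $\R^{4}$, the system~\eqref{eqn:y} has the form $dy=(\Xi+\bar\Xi)y$ with $\Xi=\omega_{1}M_{1}+\omega_{2}M_{2}$ for constant complex matrices $M_{1},M_{2}$. In the coordinates $(y_{1},y_{2},y_{3},\bar y_{3})$ of $\C^{4}$,
\begin{align*}
\Xi y&=(\alpha\omega_{1}\bar y_{3},\ \alpha\omega_{2}y_{3},\ \beta\omega_{1}y_{2},\ \beta\omega_{2}y_{1}),\\
\bar\Xi y&=(\alpha\bar\omega_{1}y_{3},\ \alpha\bar\omega_{2}\bar y_{3},\ \beta\bar\omega_{2}y_{1},\ \beta\bar\omega_{1}y_{2}),
\end{align*}
from which one reads off that $[M_{i},\bar M_{j}]=0$. Let $G$ be the connected complex Lie group whose Lie algebra is generated by $M_{1}$ and $M_{2}$. Then~\eqref{eqn:y} is solved by $y=T\bar Ty_{0}$, where $T:\Sigma\to G$ is a holomorphic solution of $dT=\Xi T$. We take $y_{0}=(p(\sigma_{0}),p(\sigma_{0}),q(\sigma_{0}))$ for some $\sigma_{0}$, and $T$ near the identity.

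The quantity $\alpha|y_{3}|^{2}-\beta y_{1}y_{2}$ is conserved by~\eqref{eqn:y}, and $m$ is strictly monotone. Hence a real function $\sigma$ and a complex function $w$ are locally determined, as analytic functions of $y$, by
\begin{equation}
\label{eqn:sigmaw}
y_{1}=p(\sigma)e^{2\re w},\qquad y_{2}=p(\sigma)e^{-2\re w},\qquad y_{3}=q(\sigma)e^{2i\im w}.
\end{equation}
Our representation is
\begin{equation}
\label{eqn:rep3}
\nu_{\pm}:=\Psi\begin{pmatrix}e^{w}\\ \pm e^{-w}\end{pmatrix},\qquad
N_{\pm}:=e^{\pm\sigma}\nu_{\pm}\nu_{\pm}^{*},\qquad
x:=\tfrac12(N_{+}+\eps N_{-}).
\end{equation}

To verify it, define $(1,0)$-forms $\eta$ and $\vartheta$ by
\begin{equation}
\label{eqn:omegas}
\omega_{1}=e^{2w}(\eta+\vartheta),\qquad \omega_{2}=e^{-2w}(\eta-\vartheta),
\end{equation}
and put $\theta_{1}:=m^{-1}\re\vartheta$ and $\theta_{2}:=m\im\vartheta$. Since $(\alpha,\beta)\neq(0,0)$, substituting~\eqref{eqn:sigmaw} shows that~\eqref{eqn:y} is equivalent to
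\begin{equation}
\label{eqn:equiv}
d\sigma=2\re\eta,\qquad dw=\alpha\theta_{1}+i\beta\theta_{2}.
\end{equation}
From~\eqref{eqn:Psi} we have
\[ d\nu_{\pm}=\mp\eta\,\nu_{\pm}+(dw\mp\vartheta)\nu_{\mp}. \]
As $\det(\nu_{+},\nu_{-})=-2$, the vectors $N_{\pm}$ are null with $(N_{+},N_{-})=-2$. Their orthogonal complement has the orthonormal basis
\[ e_{1}:=-\tfrac12(\nu_{-}\nu_{+}^{*}+\nu_{+}\nu_{-}^{*}),\qquad e_{2}:=-\tfrac{i}{2}(\nu_{-}\nu_{+}^{*}-\nu_{+}\nu_{-}^{*}). \]
By the first equation of~\eqref{eqn:equiv}, $dN_{\pm}$ has no component along $N_{\pm}$. The second equation and~\eqref{eqn:apm} then give
\[ dN_{\pm}=-2e^{\pm\sigma}\big(\re(dw\mp\vartheta)\,e_{1}\pm\im(dw\mp\vartheta)\,e_{2}\big)=2(a_{\pm}\theta_{1}e_{1}+b_{\pm}\theta_{2}e_{2}). \]
Thus $(x,x)=-\eps$, the vector $n:=\frac12(N_{+}-\eps N_{-})$ is a unit normal with $(n,n)=\eps$, and by~\eqref{eqn:AB}
\begin{equation}
\label{eqn:dxdn}
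dx=A\theta_{1}e_{1}+B\theta_{2}e_{2},\qquad dn=-k_{1}A\theta_{1}e_{1}-k_{2}B\theta_{2}e_{2}.
\end{equation}
Wherever $\vartheta\neq0$, the map $x$ is therefore a surface in $\mathbb{H}^{3}$ ($\eps=1$) or $\mathbb{S}^{2,1}$ ($\eps=-1$) satisfying~\eqref{eqn:type3}.

Conversely, take a surface in this class, with coordinates $(u,v)$ centred at a given point. Put $w:=\alpha u+i\beta v$ and $\eta:=\frac12(d\sigma+i{*d\sigma})$, let $\vartheta$ be as in~\eqref{eqn:theta}, and define $\omega_{1},\omega_{2}$ by~\eqref{eqn:omegas}. Using $m'=\alpha-\beta m^{2}$, one computes
\[ 2\,dw\w edge\eta=m'(\sigma_{v}+im^{-2}\sigma_{u})\,du\wedge dv=-d\vartheta,\qquad 2\,dw\wedge\vartheta=2i\frac{m'}{m}\,du\wedge dv. \]
The Gauss equation~\eqref{eqn:gauss} with $\gamma=4m'/m$ says that $d\eta=-2i(m'/m)\,du\wedge dv$. Hence
\[ d\omega_{1,2}=e^{\pm2w}\big(\pm(2\,dw\wedge\eta+d\vartheta)+2\,dw\wedge\vartheta+d\eta\big)=0. \]
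Being closed and of type $(1,0)$, the forms $\omega_{1},\omega_{2}$ are holomorphic. Equations~\eqref{eqn:equiv} hold with $\theta_{1}=du$ and $\theta_{2}=dv$, so~\eqref{eqn:sigmaw} solves~\eqref{eqn:y}. By~\eqref{eqn:dxdn}, the surface~\eqref{eqn:rep3} has the same fundamental forms as the given one, and the two are congruent.

Every surface in the class thus arises locally from~\eqref{eqn:rep3}, up to congruence. The initial value of $\Psi$ accounts for the identity component of the isometry group. Hence~\eqref{eqn:rep3} is a representation in the sense of Definition~\ref{def:rep}. The curve $F$ is $(\Psi,T)$, together with one constant coordinate whose real part is $\sigma_{0}$.

\begin{remark}
Equation~\eqref{eqn:Psi} is the one that represents flat surfaces in $\mathbb{H}^{3}$ as $\Psi\Psi^{*}$~\cite{GMM2000}. The product $\alpha\beta$ is an invariant of the class~\eqref{eqn:type3}, while translating the solution $m$ amounts to passing to parallel surfaces. For $\eps=\alpha=1$ and $\beta=0$ the relation is
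\[ \operatorname{artanh}k_{2}+\frac{k_{1}-k_{2}}{1-k_{1}k_{2}}=\mathrm{const}. \]
If $\alpha\beta=\kappa^{2}$ with $\kappa$ rational and $\kappa\neq0,\pm1$, then $m$ is a M\"obius function of $e^{2\kappa\sigma}$, and the relation is algebraic.
\end{remark}

\subsection{The classification}
Theorem~\ref{thm:two} and the preceding subsections combine to give our main result.

\begin{theorem}
\label{thm:main}
A Weingarten class of spacelike surfaces in a 3-dimensional Riemannian or Lorentzian space form has a Weierstrass-type representation if and only if it is one of the following, up to shortening its arc, exchanging the principal curvatures and reversing the normal:
\begin{enumerate}
\item a class~\eqref{eqn:type1} in $\R^{3}$, $\R^{2,1}$, $\mathbb{H}^{3}$ or $\mathbb{S}^{2,1}$;
\item a class~\eqref{eqn:type2} in $\R^{3}$ or $\R^{2,1}$, with $\rho\neq0$;
\item a class~\eqref{eqn:type3} in $\mathbb{H}^{3}$ or $\mathbb{S}^{2,1}$, where $\alpha\beta\neq1$ and $m$ is a positive non-constant solution of $m'=\alpha-\beta m^{2}$.
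\end{enumerate}
In cases (2) and (3), every surface of the class is locally congruent to one given by~\eqref{eqn:rep2} and~\eqref{eqn:rep3} respectively.
\end{theorem}

In every case $\eps c\leq0$. By Remark~\ref{rem:linear}, the classes (2) and (3) are not linear Weingarten, and the only CMC relation of the form~\eqref{eqn:type1} is $H=k_{0}$. Hence:

\begin{corollary}
No Weingarten class in the 3-sphere or in anti-de Sitter 3-space has a Weierstrass-type representation. The surfaces of constant mean curvature $H$ have one if and only if $H^{2}=-\eps c$.
\end{corollary}

Finally, consider the Gauss maps $n$ (for $c=0$) and $[x\pm n]$ (for $c=-\eps$). Each induces the conformal structure $a^{2}du^{2}+b^{2}dv^{2}$, where $a=\ell(\va)$ and $b=\ell(\vb)$ for a non-zero linear form $\ell$. Suppose that, in some representation, one of them is always a holomorphic or antiholomorphic function of $z$. We saw in Section~\ref{sec:laplace} that $z$ is conformal for $g$, so $a=\pm m^{2}b$. Then~\eqref{eqn:ab} gives $a'=\pm a$ and $b'=\pm b$ with the same sign, and so $m$ is constant. Together with Subsection~\ref{subsec:linear}, this gives a converse to the construction of~\cite{P2020}.

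\begin{corollary}
The Weingarten classes that have a Weierstrass-type representation with a holomorphic Gauss map are exactly the classes~\eqref{eqn:type1}. These consist of the surfaces parallel to minimal and maximal surfaces, and the linear Weingarten surfaces of Bryant and Bianchi type.
\end{corollary}

\end{document}
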